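\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sep}{sep}

\title{Separation choosability and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Separation choosability is the least list size that guarantees a proper list colouring whenever the lists at the ends of each edge have at most one colour in common.
Esperet, Kang and Thomass\'e proved that for bipartite graphs it is at least logarithmic in the minimum degree.
We give a short, self-contained proof, in which the rows and transversals of a rectangular array take the place of a probabilistic hypergraph construction.
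With a different choice of lists and slightly more work, we also obtain a logarithmic bound for all graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

In {\em list colouring}, which goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}, each vertex must take its colour from a list of its own.
This note concerns a variant due to Kratochv\'il, Tuza and Voigt~\cite{KTV98}, in which neighbouring lists hardly overlap.
A {\em $k$-list-assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colours, and an {\em $L$-colouring} selects one colour from each list.
The assignment has {\em maximum separation} if adjacent vertices never have two colours in common.
If every such assignment admits a proper $L$-colouring, then $G$ is {\em separation $k$-choosable}, and the smallest $k\ge1$ for which this holds is the {\em separation choosability} $\ch_{\sep}(G)$.
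Omitting the condition on the lists gives the {\em choosability} $\ch(G)$, which can only be larger.
Throughout, $\log$ denotes the natural logarithm.

We begin with what is known about the effect of large degrees. Choosability must grow with the minimum degree.

\begin{theorem}[Alon~\cite{Alo00}]\label{thm:Alon}
Every graph $G$ of minimum degree $d$ satisfies $\ch(G)\ge(\frac12-o(1))\log_2 d$ as $d\to\infty$.\qed
\end{theorem}
\noindent
Saxton and Thomason~\cite{SaTh15} later raised the constant $\frac12$ to $1$, which is the truth for $K_{d,d}$~\cite{ERT80}.
F\"uredi, Kostochka and Kumbhat~\cite{FKK14} found that separation makes no asymptotic difference for that graph:
\begin{align}\label{eqn:FKK}
\ch_{\sep}(K_{d,d})=(1+o(1))\log_2 d.
\end{align}
Our subject is the following common descendant of these results.

\begin{theorem}[Esperet, Kang and Thomass\'e~\cite{EKT19}]\label{thm:main}
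For some constant $C>0$, every bipartite graph $G$ of minimum degree $d\ge1$ satisfies $\ch_{\sep}(G)\ge C\log d$.
\end{theorem}

The proof in~\cite{EKT19}, the only one we know of, runs Alon's argument on two hypergraphs taken from~\cite{FKK14}.
These must have few edges and small stability number, and an edge of one may meet an edge of the other at most once.
They are built by an iteration that rests on Lov\'asz's bound for hypergraph covers~\cite{Lov75}.

In Subsection~\ref{sub:proof} we prove Theorem~\ref{thm:main} with no auxiliary result at all.
We keep Alon's plan, which is to give lists to a small set of vertices and then take a union bound over its colourings.
The hypergraphs, however, are not needed.
We arrange the colours in a $k\times 2k$ array, and use subsets of rows as the lists on one side and transversals as the lists on the other.
Separation is then automatic, the stability estimates become trivial, and the small set comes from the pigeonhole principle.
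In Subsection~\ref{sub:constant} we note that the same proof with longer rows gives $(\frac12-o(1))\log_2 d$, the asymptotic bound that the argument of~\cite{EKT19} yields.

Esperet, Kang and Thomass\'e conjectured that $\ch_{\sep}$ tends to infinity with the minimum degree in all graphs~\cite[Conjecture~1.3]{EKT19}.
Kwan, Letzter, Sudakov and Tran~\cite{KLST20} confirmed this by finding a large clique or a dense bipartite induced subgraph.
That route cannot give more than order $\log\log d$ through Theorem~\ref{thm:main}, because there are triangle-free graphs of minimum degree $d$ whose bipartite induced subgraphs all have average degree $O(\log d)$~\cite{EKT19}.
In Section~\ref{sec:general} we show directly that bipartiteness can be dropped.

\begin{theorem}\label{thm:general}
For some constant $C>0$, every graph $G$ of minimum degree $d\ge1$ satisfies $\ch_{\sep}(G)\ge C\log d$.
\end{theorem}
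\noindent
To our knowledge this is new, and by~\eqref{eqn:FKK} its order is best possible.
It is not used in the proof of Theorem~\ref{thm:main}.

\section{Bipartite graphs}\label{sec:bipartite}

Our lists combine two classical examples from the early work on choosability~\cite{ERT80,Viz76}.
In the first, the lists are all the $k$-subsets of a set of about $2k$ colours, which forces half of those colours to be used.
In the second, one side of $K_{k,k^k}$ receives $k$ disjoint lists and the other receives their transversals; this assignment has maximum separation (cf.~\cite{CaEr25}).
The construction of~\cite{FKK14} also has one family lying inside disjoint blocks and another running across them, and the effort there goes into keeping both families small.
The point below is that the second family may be as large as we like.
All that matters is the chance that a random member of it consists of forbidden colours.

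\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{proof}
We show that a bipartite graph $G$ of minimum degree $d\ge 4k^38^k$ is not separation $k$-choosable.
Since $4k^38^k<64^k$, this gives the theorem with $C=1/\log 64$.
Let $V_1,V_2$ be the parts of $G$, with $|V_1|\le|V_2|=n$.

The colours are the cells of an array with $k$ rows and $2k$ columns.
Let $F$ be the family of all $k$-sets that lie within a row, and call a set a {\em transversal} if it has exactly one cell in each row.
The vertices of $V_1$ will receive members of $F$ and those of $V_2$ will receive transversals.
Any such assignment has maximum separation.

Put $t=k2^k$ and $N=t|F|\le k^28^k$.
Give each $u\in V_1$ an independent, uniformly random label from $F\times[t]$, and let $L(u)$ be its first coordinate.
Let $B$ be the set of vertices of $V_2$ that see all $N$ labels on their neighbours.
For each $v\in V_2$,
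\[
\Pr(v\notin B)\le Ne^{-d/N}\le k^28^ke^{-4k}<\tfrac12,
\]
so we can fix the labels so that $|B|\ge n/2$.
Choose the value in $[t]$ that occurs least often as a second coordinate, and let $A\subseteq V_1$ be the set of vertices that carry it.
Then $|A|\le n/t$, and for each $v\in B$ every member of $F$ is the list of a neighbour of $v$ in $A$.

Now give each $v\in V_2$ an independent, uniformly random transversal $L(v)$.
Fix an $L$-colouring $c$ of $A$, and let $v\in B$.
The set of colours that $c$ uses on the neighbours of $v$ meets every member of $F$, so it contains more than half of each row.
It therefore contains $L(v)$ with probability at least $2^{-k}$, in which case $c$ does not extend properly to $v$.
These events are independent for different $v$, and there are $k^{|A|}$ choices of $c$.
Hence $G$ has a proper $L$-colouring with probability at most
\[
k^{|A|}(1-2^{-k})^{|B|}\le\exp\left(\frac{n}{2^k}\left(\frac{\log k}{k}-\frac12\right)\right)<1.\qedhere
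\]
\end{proof}

\subsection{The leading constant}\label{sub:constant}

As it stands, the proof gives $\ch_{\sep}(G)\ge(\frac13-o(1))\log_2 d$.
Apart from the size of $F$, it uses only that the members of $F$ lie within rows and that a set meeting all of them contains more than half of each row.
So we may replace $F$ by a smaller family, using the random choice of Erd\H{o}s~\cite{Erd64}.
For integers $h\ge k^2$ we have
\begin{align}\label{eqn:half}
\binom{h}{k}\Big/\binom{2h}{k}\ge 2^{-k}\prod_{i=0}^{k-1}\left(1-\frac ih\right)\ge 2^{-k}\left(1-\frac{k(k-1)}{2h}\right)\ge 2^{-k-1}.
\end{align}
Take rows of length $2k^2$, and pick $k^22^{k+2}$ independent, uniformly random $k$-subsets of a row.
By~\eqref{eqn:half}, the probability that some $k^2$-subset of the row contains none of them is at most $4^{k^2}e^{-2k^2}<1$.
Fix a successful choice in each row, and let $F$ consist of the chosen sets.
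Now $N\le k^44^{k+1}$, and the proof goes through whenever $d\ge N\log(2N)$.
Thus $\ch_{\sep}(G)\ge(\frac12-o(1))\log_2 d$ for bipartite $G$.

\section{General graphs}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}.
Without a bipartition, the array no longer keeps neighbouring lists apart.
Instead we use uniformly random lists, as Alon does, but from a palette whose size is a little more than $\sqrt d$.
This is large enough that separation costs almost nothing, and small enough that $d$ neighbours can still use up half of it.
The following lemma makes the first claim precise.

\begin{lemma}\label{lem:palette}
Let $k,d\ge1$ and $h=\lceil 2k^2\sqrt d\,\rceil$, and suppose that at most $4d$ subsets of $[2h]$ of size $k$ are given.
Among the $k$-subsets of $[2h]$ that meet each given set at most once, choose $X$ uniformly at random.
Then $X$ is well defined, and $\Pr(X\subseteq S)\ge 2^{-k-2}$ for every $h$-subset $S$ of $[2h]$.
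\end{lemma}

\begin{proof}
At most $2dk^2$ pairs of elements lie inside a given set.
A uniformly random $k$-subset of $S$ contains one of these pairs with probability at most $2dk^2(k/h)^2\le\frac12$.
So at least $\frac12\binom hk$ subsets of $S$ are candidates for $X$, out of at most $\binom{2h}{k}$ candidates in all.
Now apply~\eqref{eqn:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show that a graph of minimum degree at least $2^{18}k^616^k$ is not separation $k$-choosable.
This is enough, as $2^{18}k^616^k\le 2^{22k}$.
It suffices to find an uncolourable assignment of maximum separation on an induced subgraph, since every other vertex can be given $k$ colours that appear nowhere else.

Pass to an induced subgraph whose minimum degree $d$ is as large as possible, and let $n$ be its number of vertices.
Repeatedly removing a vertex of least degree, and then reversing the order, we obtain an ordering in which each vertex has at most $d$ earlier neighbours.
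In particular there are at most $dn$ edges, so at least $n/2$ vertices have degree at most $4d$.

Let $h$ be as in Lemma~\ref{lem:palette}, and put $q=2^{-k-2}$ and $p=q/(4k)$.
To give a vertex a {\em random list} means to choose its list as in the lemma, where the given sets are the lists that its neighbours have received so far.
This preserves maximum separation.

Go through the vertices in order.
Put each one in a set $A$ independently with probability $p$, and if it joins $A$ give it a random list.
Afterwards, let $B$ be the set of vertices $v\notin A$ of degree at most $4d$ such that every $h$-subset of $[2h]$ contains the list of a neighbour of $v$ in $A$.
Whatever happened before its turn, a vertex joins $A$ with a list inside a specified $h$-set with probability at least $pq$.
Since $\sqrt d\ge 2^9k^34^k$, we have $pqd\ge 8k^2\sqrt d\ge 2(h+1)$.
So each $v$ of degree at most $4d$ satisfies
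\[
\Pr(v\notin B)\le p+4^he^{-pqd}\le\tfrac14+\tfrac14=\tfrac12.
\]
It follows that $\Exp(q|B|-|A|\log k)\ge qn/4-pn\log k>0$.
Fix an outcome with $q|B|>|A|\log k$.

Now give the vertices of $B$ random lists, one at a time.
Fix a colouring $c$ of $A$ from its lists, and let $v\in B$.
The set of colours that $c$ uses on the neighbours of $v$ meets every $h$-subset of $[2h]$, so it has more than $h$ elements.
By Lemma~\ref{lem:palette}, it contains the list of $v$ with probability at least $q$, whatever the earlier lists were.
Hence the probability that some $c$ extends to a proper list colouring of $A\cup B$ is at most
\[
k^{|A|}(1-q)^{|B|}\le\exp(|A|\log k-q|B|)<1.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two proofs secure separation in different ways: the first by the shape of the lists, the second by the size of the palette.
The first is shorter and gives the better constant, since the second yields only $(\frac14-o(1))\log_2 d$.
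In view of~\eqref{eqn:FKK} and the theorem of Saxton and Thomason, it is natural to ask whether separation has any asymptotic effect on the lower bound.

\begin{problem}
Does every graph $G$ of minimum degree $d$ satisfy $\ch_{\sep}(G)\ge(1-o(1))\log_2 d$ as $d\to\infty$?
\end{problem}

\end{document}
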